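\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\K{{\mathbb K}}
\def\cO{{\mathcal O}}\def\cX{{\mathcal X}}\def\cD{{\mathcal D}}
\def\cC{{\mathcal C}}\def\cP{{\mathcal P}}\def\cM{{\mathcal M}}
\def\ep{\varepsilon}\def\wt{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\def\prf{\noindent{\bf Proof.} }
\def\sq{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Classification of degenerations of the $q$-Painlev\'e equation
with affine Weyl group symmetry of type $E_8^{(1)}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
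\end{center}

\noindent
{\bf Abstract.}
All discrete Painlev\'e equations that are limits of the $q$-$E_8^{(1)}$
equation are determined, provided that $q$ tends to a nonzero number other than
a root of unity. The parameters may be arbitrary Puiseux series in a small
parameter, and any birational change of variables of bounded degree is allowed.
The orders of the parameters select a face of the convex hull of the $E_8$ roots.
A Painlev\'e limit exists exactly when this face is a simplex whose span does not
contain the evolution direction, and the limit is then unique. For the standard
$q$-$E_8^{(1)}$ equation there are $25$ limit equations of lower type. Exactly two
of them are of type $q$-$E_7^{(1)}$.

\section{Introduction}

A standard way to obtain a discrete Painlev\'e equation is to take a limit of one
with higher symmetry. One lets the parameters depend on a small number $\ep$, and
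changes the dependent variables so that the equation converges. Both choices are
usually made by inspection.

Nagao and Yamada \cite{NY} took three such limits of the $q$-$E_8^{(1)}$ equation
\cite{ORG,Yamada} and found three $q$-$E_7^{(1)}$ equations. They proved that the
first and the third are equivalent, and remarked that the second seems to be
different. One may ask whether other limits of the parameters, or more
complicated changes of variables, give further equations. Our aims are the following.

\begin{itemize}
\item To decide, for every limit of the parameters and every evolution direction,
whether some birational change of variables produces a Painlev\'e limit.
\item To show that this limit does not depend on the change of variables, and to
construct it.
\item To list all limits of the standard $q$-$E_8^{(1)}$ equation, and to prove that
they are mutually inequivalent.
\end{itemize}

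Earlier work treats either surface types or particular limits. The degeneration
diagram of the surface types is due to Sakai \cite{Sakai}, with a corrected version
in \cite{Rains}, and explicit limits along it are given in \cite[Section 8.3]{KNY}.
Equations of lower type are built from a given autonomous map in \cite{CDT,WRG}.
Translations on one surface type are distinguished by their lengths in \cite{DFS}.
We do not claim that the individual equations in our list are new. The new points
are the existence criterion, the uniqueness of the limit and the completeness of the
list.\footnote{Treating a limit as a valuation is an idea used by Kiwi \cite{Kiwi}
for rational maps of one variable. The faces of the same polytope describe the
contractions of a del Pezzo surface of degree one \cite{Manin,WvL}. Root lattices are
used in \cite{AT} to describe stable degenerations of related surfaces.}

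Section \ref{sec:main} contains the statements and examples. In Section
\ref{sec:model} we construct a limit surface for each simplicial face and prove that
it is unique. In Section \ref{sec:arb} we show that every Painlev\'e limit lives on
such a surface. Section \ref{sec:eq} identifies the limit equation and completes the
proof. The evolution directions are enumerated in Appendix \ref{sec:list}.

\section{Degenerations of the $q$-$E_8^{(1)}$ equation and faces of the root polytope}
\label{sec:main}

Let $\K$ be the algebraically closed field of convergent Puiseux series in $\ep$. Let
$\ord$ be its valuation and $\cO$ its valuation ring. A tilde denotes the limit
$\ep\to0$. We take parameters $q,\kappa_1,\kappa_2,v_1,\ldots,v_8\in\K^\times$ with
$\kappa_1^2\kappa_2^2=q\prod_i v_i$, and assume throughout that
\begin{equation}\label{eq:q}
\wt q\in\C^\times \text{ exists and is not a root of unity.}
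\end{equation}

\subsection{$q$-$E_8^{(1)}$ equation}

Put $F(z)=z+\kappa_1/z$, $G(z)=z+\kappa_2/z$ and $U(z)=z^{-4}\prod_i(z-v_i)$. With
$\overline{\kappa}_1=\kappa_1/q$ and $\overline{\kappa}_2=q\kappa_2$, the standard
equation is \cite{KNY,Yamada}
\begin{equation}\label{eq:E8}
\begin{aligned}
\frac{\{g-G(\frac{\kappa_1}{z})\}\{\underline g-\underline G(\frac{\kappa_1}{z})\}}
{\{g-G(z)\}\{\underline g-\underline G(z)\}}&=\frac{U(\frac{\kappa_1}{z})}{U(z)}
\quad\text{for } f=F(z),\\
\frac{\{f-F(\frac{\kappa_2}{z})\}\{\overline f-\overline F(\frac{\kappa_2}{z})\}}
{\{f-F(z)\}\{\overline f-\overline F(z)\}}&=\frac{U(\frac{\kappa_2}{z})}{U(z)}
\quad\text{for } g=G(z).
\end{aligned}
\end{equation}

We recall its geometry from \cite{KNY,Looijenga,Sakai}. Let $X$ be the blow-up of
$\P^1\times\P^1$ over $\K$ at the eight points $(F(v_i),G(v_i))$. Its Picard lattice
$\Lambda$ has the basis $H_1,H_2,E_1,\ldots,E_8$. The nodal curve $D$ parametrized by
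$(F(z),G(z))$ has the class $\delta=-K_X=2H_1+2H_2-\sum E_i$. Define
\[
\chi:\Lambda\to\K^\times,\qquad \chi(H_i)=\kappa_i,\quad \chi(E_i)=v_i .
\]
Then $\chi(L)$ is the product of the $z$-coordinates of a divisor representing
$L|_D$, and $\chi(\delta)=q$. A root is a class $\gamma\in\delta^\perp$ with
$\gamma^2=-2$. We assume that $\chi(\gamma)\ne1$ in $\K$ for all
roots.\footnote{This excludes only identities in $\ep$. Root variables are allowed to
tend to $1$.}

Under this assumption $X$ has no $(-2)$-curves. For every $w\in W=W(E_8^{(1)})$, the
classes $wH_i,wE_i$ present $X$ again as a blow-up of the same form. For
$H\in W H_1$, let $f_H$ be the function that defines the ruling $H$ and restricts to
$z+\chi(H)/z$ on $D$.

The quotient $Q=\delta^\perp/\Z\delta$, with the form $(a|b)=-a\cdot b$, is the $E_8$
root lattice. Each $\alpha\in Q$ gives a translation $T=T_\alpha\in W$:
\begin{equation}\label{eq:T}
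T(L)=L+(\delta\cdot L)\alpha-\bigl(\alpha\cdot L+\tfrac12\alpha^2\,\delta\cdot L\bigr)\delta .
\end{equation}
A pair of generators of a function field will be called a {\it coordinate system}.
The {\it $q$-$E_8^{(1)}$ equation in the direction $\alpha$} is the sequence of
coordinate systems
\[
(f_n,g_n)=(f_{T^nH_1},f_{T^nH_2}),\qquad n\in\Z,
\]
of $\K(X)$, or equivalently the sequence of birational maps between them. For
$\alpha=H_2-H_1$ this is (\ref{eq:E8}), up to a rescaling of the variables.

\subsection{Degenerations}

A {\it degeneration} is a sequence of coordinate systems $(x_n,y_n)$ of $\K(X)$ such that
\begin{itemize}
\item the degrees of $x_n,y_n$ as rational functions of $f_n,g_n$ are bounded in $n$,
\item each map $(x_n,y_n)\mapsto(x_{n+1},y_{n+1})$ tends to a dominant rational map as
$\ep\to0$.
\end{itemize}
The coefficients may depend on $n$ in any way. A bound on the degree is necessary,
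because without it every equation can be transformed into the identity.

By the second condition all $(x_n,y_n)$ define the same valuation of $\K(X)$,
\begin{equation}\label{eq:gauss}
\nu\Bigl(\sum c_{ij}x_n^iy_n^j\Bigr)=\min\ord c_{ij}.
\end{equation}
The residues $(\wt x_n,\wt y_n)$ are coordinate systems of its residue field, and their
sequence is the {\it limit} of the degeneration. Two such sequences are
{\it equivalent} if, after an identification of the fields, their $n$-th members are
related by a birational map of degree bounded in $n$.

Let $\varphi$ be a nonconstant rational function on a smooth projective surface. The
class $[\varphi]$ of its polar divisor is nef. For a nef class $\theta$ we put
$\deg_\theta\varphi=\theta\cdot[\varphi]$. This number does not change when $\theta$ is
pulled back to a blow-up. If $R$ has degree at most $d$, then
$\deg_\theta R(x,y)\le d(\deg_\theta x+\deg_\theta y)$. We call a sequence of functions
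{\it bounded} if it has bounded degree in a fixed coordinate system. When $\theta^2>0$,
this is the same as boundedness of $\deg_\theta$.

We say that a limit is of {\it Sakai type} if its residue field is the function field of
a smooth projective surface $Y$ with the following properties.
\begin{itemize}
\item The class $\delta_Y=-K_Y$ is nef and $\delta_Y^2=0$.
\item The numbers $\deg_{\delta_Y}\wt x_n$ and $\deg_{\delta_Y}\wt y_n$ are bounded.
\item The sequence $(\wt x_n,\wt y_n)$ is not bounded.
\end{itemize}
This notion is invariant under equivalence. It covers every elliptic, multiplicative or
additive discrete Painlev\'e equation, and every QRT map, whose degrees are unbounded.
The surface $Y$ is then the space of initial conditions.

\subsection{Classification}

Define $\xi\in\Lambda\otimes\Q$ by
\[
\xi\cdot L=\ord\chi(L)\qquad(L\in\Lambda).
\]
Since $\ord q=0$, it has an image in $Q\otimes\Q$, which we also denote by $\xi$.

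Let $\cP\subset Q\otimes\R$ be the convex hull of the $240$ roots, known as the Gosset
polytope. We use the following classical facts \cite{Coxeter,WvL}. There are $2160$
facets that are cross-polytopes, centered on the rays through the vectors of norm $4$.
All other proper faces are simplices, with $k\le8$ vertices. The simplices with $k$
vertices form one $W(E_8)$-orbit if $k\ne7$, and two orbits if $k=7$.

Let $\sigma$ be the face such that $\xi$ lies in the relative interior of the cone over
$\sigma$. For $\xi=0$ it is the empty simplex. Let $\tau$ be the orthogonal projection of
$\alpha$ to $\sigma^\perp$.

\begin{thm}\label{thm:main}
Consider the $q$-$E_8^{(1)}$ equation in any direction $\alpha\in Q$.
\begin{itemize}
\item[{\rm(1)}] It has a degeneration with a limit of Sakai type if and only if $\sigma$
is a simplex and $\tau\ne0$.
\item[{\rm(2)}] In that case all limits of Sakai type are equivalent. They are the
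$q$-Painlev\'e equation of surface type $A_k^{(1)}$ in the direction $\tau$, where $k$ is
the number of vertices of $\sigma$. Its root variables are the limits of $\chi(L)$ for
$L\in\delta^\perp$ orthogonal to $\sigma$, and one step multiplies them by
$\wt q^{\,(\tau|L)}$.
\item[{\rm(3)}] This limit is obtained by a Weyl group transformation and a rescaling.
That is, for suitable $w\in W$ and $a_n,c_n\in\Q$ one can take
\[
x_n=\ep^{-a_n}f_{T^nwH_1},\qquad y_n=\ep^{-c_n}f_{T^nwH_2}
\]
for all $n$ with at most one exception.
\end{itemize}
\end{thm}

In particular, no additive or elliptic Painlev\'e equation and no QRT map of unbounded
degree is a limit under (\ref{eq:q}).

Put $N=Q\cap\sigma^\perp$. We count limit equations by their surface type and their
direction, taken up to the Weyl group of $N$ and up to sign. The parameters of an
equation are left free.

\begin{cor}\label{cor:list}
The limits of Sakai type of the standard equation {\rm(\ref{eq:E8})} with $\xi\neq0$ are
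exactly the $25$ equations in the following table. Limits belonging to different
entries are inequivalent.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
\text{\rm surface type}&N&(\tau|\tau)\\ \hline
A_1^{(1)}&E_7&2,\ 3/2\\
A_2^{(1)}&E_6&2,\ 4/3\\
A_3^{(1)}&D_5&2,\ 5/4,\ 1\\
A_4^{(1)}&A_4&2,\ 6/5,\ 4/5\\
A_5^{(1)}&A_2+A_1&2,\ 2,\ 7/6,\ 2/3,\ 1/2\\
A_6^{(1)}&\left(\begin{smallmatrix}2&-1\\-1&4\end{smallmatrix}\right)&2,\ 8/7,\ 8/7,\ 4/7,\ 2/7\\
A_7^{(1)}&A_1&2,\ 1/2\\
A_7^{(1)}&\langle8\rangle&9/8,\ 1/2,\ 1/8
\end{array}
\]
\end{cor}

\subsection{Examples}\label{sec:ex}

In this subsection $\alpha=H_2-H_1$.

The three degenerations of \cite{NY} have
\[
\xi=H_1+H_2-E_1-E_2-E_3-E_4,\qquad \xi=H_2-E_1-E_2,\qquad \xi=E_2-E_1 .
\]
These are vertices of $\cP$, and $(\tau|\tau)=2,\ 3/2,\ 2$ respectively. By Corollary
\ref{cor:list} the second equation is inequivalent to the other two, and there is no
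further $q$-$E_7^{(1)}$ limit. Proposition \ref{prop:inv} below gives more. No iterate of
the second equation is equivalent to an iterate of the others, because
$2l^2=\frac32m^2$ has no solution in positive integers.

For an edge of $\cP$, multiply $\kappa_1,v_1,v_2$ by $\ep^2$ and $\kappa_2,v_3,v_4$ by
$\ep$. Then $\xi$ is the sum of the first two vertices above, and $(\tau|\tau)=4/3$.
No change of variables is needed, and (\ref{eq:E8}) tends to the $q$-$E_6^{(1)}$ equation
\begin{align*}
(g-f)(\underline g-f)&=\frac{\prod_{i=5}^8(f-v_i)}{\prod_{i=1}^2(f-\kappa_1/v_i)},\\
\frac{(f-g)(\overline f-g)}{f\overline f}&=\frac{\kappa_2^2}{v_3\cdots v_8}\,
\frac{\prod_{i=5}^8(g-v_i)}{\prod_{i=3}^4(g-\kappa_2/v_i)} .
\end{align*}

Finally, apply the third degeneration twice: multiply $v_1,v_2$ by $\ep$ and $v_3,v_4$ by
$\ep^{-1}$. Equation (\ref{eq:E8}) keeps its form, with
$U(z)=z^{-2}\prod_{i=5}^8(z-v_i)$. Here $\xi$ has norm $4$, so $\sigma$ is a
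cross-polytope. Hence this limit is not a Painlev\'e equation, and no other choice of
variables gives one.\footnote{Linearizable limits of a similar kind are observed in
\cite{RGW}. See also Remark \ref{rem:integral}.}

\section{Limit surfaces from simplicial faces}\label{sec:model}

From now on we adjoin roots of $\ep$ and shrink the $\ep$-disc whenever this is
convenient.

\subsection{Models}\label{sec:models}

A {\it model} is a smooth projective family $\cX$ of rational surfaces over the
$\ep$-disc with generic fiber $X$. The order along the central fiber $X_0$ is a valuation
$\nu_\cX$ of $\K(X)$. Specialization identifies $\Lambda$ with the Picard lattice of $X_0$.
The closure $\cD$ of $D$ is a relative anticanonical divisor, and we write $D_0$ for its
central fiber.

Suppose that $L\in\Lambda$ is nef on $X_0$ and that $\varphi$ has a nonconstant residue.
A general level curve of $\varphi$ specializes to an effective cycle containing the
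corresponding level curve of $\wt\varphi$. Therefore
\begin{equation}\label{eq:spec}
\deg_L\wt\varphi\le\deg_L\varphi .
\end{equation}

We call a model {\it nodal} if $D_0$ is reduced and has only nodes. Then $D_0$ is a cycle
of rational curves $D_1,\ldots,D_r$, which is irreducible when $r=1$. A nodal model is a
{\it Sakai model} if $\delta\cdot D_j=0$ for all $j$. In that case $\delta$ is nef on $X_0$.

Suppose that $(x,y)$ defines a birational morphism $X\to\P^1\times\P^1$. It is the blow-up
of eight smooth points on the image of $D$. Blow up the corresponding sections of the
constant family $\P^1\times\P^1$, one after another. We obtain a model $\cX(x,y)$, whose
valuation is given by (\ref{eq:gauss}) for $(x,y)$.

M\"obius transformations in $PGL_2(\cO)$ do not change this model, so we may put the node
of $D$ at $(\infty,\infty)$. The equation $\Phi(x,y)$ of $D$ then has total degree two. We
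scale it so that $\Phi\in\cO[x,y]$ and $\wt\Phi\ne0$, and write $\disc\Phi$ for the
discriminant of its quadratic part.

\begin{lem}\label{lem:disc}
If $\ord\disc\Phi=0$, then $\cX(x,y)$ is nodal.
\end{lem}
\prf
The affine conic $\wt\Phi=0$ is smooth or consists of two crossing lines. The
corresponding curve of bidegree $(2,2)$ has a node at $(\infty,\infty)$. If it contains a
line at infinity, that line meets the rest transversally. Thus the curve has only nodes.
This property of an anticanonical curve is preserved by blowing up a point on it.
\sq

In a nodal model, separate the two branches of $\cD$ along the closure of the node of $D$.
The result is a normal surface $\cC$. Its generic fiber is the $z$-line and its central
fiber is a chain. We number the components so that $z=\infty$ meets $D_1$ and $z=0$ meets
$D_r$. The order $p_j$ of $z$ along $D_j$ is called the {\it position} of $D_j$.

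\begin{lem}\label{lem:pos}
The function $\ep^{-p_j}z$ is a coordinate on $D_j$. Moreover $p_1<\cdots<p_r$ and
\begin{equation}\label{eq:pos}
\ord\chi(L)=\sum_j p_j\,L\cdot D_j\qquad(L\in\Lambda).
\end{equation}
\end{lem}
\prf
On $D_j$ the function $\ep^{-p_j}z$ has zeros and poles only at the two special points. On
$D_1$ it has a simple pole at $z=\infty$, and hence a simple zero at the other special
point. Near a node of the chain $\cC$ has the form $u_1u_2=\ep^m$ with $m>0$. So
$p_2=p_1+m$, and $\ep^{-p_2}z$ has a simple pole on $D_2$ at that node. We continue in this
way along the chain.

Represent $L$ by a divisor on $\cX$ that avoids the nodes of $D_0$. It cuts out on $D$
exactly $L\cdot D_j$ points with $\ord z=p_j$, counted with multiplicity. This gives
(\ref{eq:pos}).
\sq

Both lemmas also hold when only some of the eight sections have been blown up.

\begin{prop}\label{prop:face}
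If $X$ has a Sakai model with $r$ components, then $\sigma$ is the simplex with the $r-1$
vertices $\beta_j=D_{j+1}+\cdots+D_r$ $(1\le j<r)$.
\end{prop}
\prf
We have $(\beta_j|\beta_j)=2$ and $(\beta_i|\beta_j)=1$ for $i\ne j$. So the $\beta_j$ are
linearly independent roots. The functional $(\sum_j\beta_j|\,\cdot\,)$ takes the value $r$
on each $\beta_j$, and is at most $r-1$ on every other root. Hence the $\beta_j$ are the
vertices of a face. By (\ref{eq:pos}),
$\xi=p_1\delta+\sum_j(p_{j+1}-p_j)\beta_j$, and the coefficients of the $\beta_j$ are
positive.
\sq

\subsection{Existence of Sakai models}

We use two reference configurations. Let $\Pi$ be either the triangle with vertices
$(-1,-1)$, $(2,-1)$, $(-1,2)$ or the square with vertices $(\pm1,\pm1)$. It has $s=9$ or
$s=8$ lattice points on its boundary. The rays through them define a smooth toric surface,
obtained from $\P^1\times\P^1$ by successively blowing up nodes of the toric boundary.

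The boundary curves have self-intersection $-1$ at the vertices of $\Pi$, and $-2$
elsewhere. Blow up a general point on each boundary $(-1)$-curve. This makes eight
blow-ups in all. We get a cycle of $(-2)$-curves with classes $R_1,\ldots,R_s\in\Lambda$,
whose sum is $\delta$. As in Proposition \ref{prop:face}, the roots $R_{j+1}+\cdots+R_s$
are the vertices of a simplicial face $\sigma_\Pi$.

The triangle gives a simplex with eight vertices. The orthogonal complement in $Q$ of any
seven of them is $\langle8\rangle$. The square gives a simplex with seven vertices which is
orthogonal to a root. To find this root, take the toric ruling that meets two opposite
vertex curves and subtract the two exceptional curves on them. Thus both orbits with $k=7$
occur, and every simplicial face is $W(E_8)$-equivalent to a face of one of the two
$\sigma_\Pi$.

Consequently, if $\sigma$ is a simplex, there are $\Pi$ and $w\in W$ such that
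\begin{equation}\label{eq:ref}
\xi=\sum_{j=1}^s t_j\,wR_j,\qquad t_1\le\cdots\le t_s .
\end{equation}
Translations act trivially on $Q$. So (\ref{eq:ref}) also holds with $T_\lambda w$ in place
of $w$, after a constant is added to all $t_j$.

\begin{prop}\label{prop:exist}
Suppose that {\rm(\ref{eq:ref})} holds and that $\chi(wH_1-wH_2)$ does not tend to $1$. Then
$\cX(\ep^{-a}f_{wH_1},\ep^{-c}f_{wH_2})$ is a Sakai model for some $a,c\in\Q$.
\end{prop}
\prf
Renaming the classes, we may assume $w=1$. Give the label $t_j$ to $R_j$ and to its images
at the earlier stages of the reference construction. We prove the following statement for
$i=0,\ldots,8$.
\begin{quote}
After $i$ blow-ups the central curve is nodal, and its positions are the distinct labels
present at stage $i$. The class of the component with position $p$ is the sum of the classes
of the reference components with label $p$.
\end{quote}
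For $i=8$ each component is then a sum of some $R_j$. It is therefore orthogonal to
$\delta$, which proves the proposition.

Let $i=0$. Let $a\le b$ be the labels of the two lines of class $H_2$, and let $c\le d$ be
those of the two lines of class $H_1$. These lines alternate along the cycle, so by symmetry
we may assume $a\le c\le b\le d$. By (\ref{eq:ref}) we have $\kappa_1=\ep^{a+b}k_1$ and
$\kappa_2=\ep^{c+d}k_2$ with units $k_1,k_2$. By hypothesis $u=k_1-\ep^{c+d-a-b}k_2$ is also
a unit.

The curve $D$ is $(f-g)(\kappa_2f-\kappa_1g)+(\kappa_1-\kappa_2)^2=0$. Substituting
$f=\ep^ax$ and $g=\ep^cy$, we get
\[
\Phi=(x-\ep^{c-a}y)(\ep^{d-b}k_2x-k_1y)+\ep^{b-c}u^2,\qquad \disc\Phi=u^2 .
\]
So Lemma \ref{lem:disc} applies, at this stage and all later ones. On a component with
position $p$, the limit of $x=\ep^{-a}(z+\kappa_1/z)$ is nonconstant only for $p=a$ or
$p=b$. There it has degree one, or degree two if $a=b$. Its total degree is two, so both
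positions occur. The same holds for $y$ with $c,d$. This proves the case $i=0$.

Now let $i\ge1$. The $i$-th section has $\ord z=\xi\cdot E_i$. Suppose first that the
reference center is a smooth point on a component with label $p$. Then $\xi\cdot E_i=p$. By
Lemma \ref{lem:pos} the section meets a smooth point of the component with position $p$. The
class of this component decreases by $E_i$, as required.

Suppose next that the reference center is a node between components with labels
$p'\le p''$, and that the new component has label $p$. Then $\xi\cdot E_i=p'+p''-p$. There
are two possibilities. Either $p'\le p\le p''$ and no label of stage $i-1$ lies strictly
between $p'$ and $p''$. Or $p',p''$ are the smallest and the largest label of stage $i-1$,
and $p\le p'$ or $p\ge p''$.

If $p=p'$, the section meets a smooth point of the component with position $p''$. Only the
class of that component changes, by $-E_i$, and the same is true of the sums of reference
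classes. The case $p=p''$ is symmetric.

Otherwise $\xi\cdot E_i$ lies strictly between $p'$ and $p''$ in the first possibility, and
outside $[p',p'']$ in the second. So the section passes through the corresponding node. The
class $E_i$ is subtracted once for each branch, and a new component of class $E_i$ appears.
By (\ref{eq:pos}) with $L=E_i$, its position is $p$.
\sq

\subsection{Uniqueness of Sakai models}\label{sec:flop}

Let $\cX$ be a Sakai model and let $C\subset X_0$ be a $(-2)$-curve. It does not extend to
$X$, so we can apply the elementary modification of \cite[Section 7]{BR}. This local operation
contracts $C$ and takes the other small resolution. It gives a model that is isomorphic to
$\cX$ outside $C$, and the isomorphism extends to the central fibers. The specialization map
changes by the reflection $L\mapsto L+(L\cdot C)C$. The new model is again a Sakai model,
with the same valuation.

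Let $W_{X_0}$ be the group generated by these reflections. If $L$ is effective on $X$, then it
is effective on the central fiber of every model. A reflection with $L\cdot C<0$ lowers its
degree with respect to a fixed ample class of $X_0$. So after finitely many modifications, $L$
specializes to the unique class
\[
L^+\in W_{X_0}L\quad\text{with}\quad L^+\cdot C\ge0\ \text{ for all $(-2)$-curves }C .
\]
The other negative curves on $X_0$ are $(-1)$-curves, and these extend to $X$. Hence $L^+$ is
nef if $L$ is also nef on $X$.

\begin{prop}\label{prop:unique}
All Sakai models of $X$ have the same valuation.
\end{prop}
\prf
In a given Sakai model we may assume $E_8=E_8^+$. On $X_0$ write $E_8=C+C'$, where $C$ is
irreducible with $\delta\cdot C=1$, and $C'$ is effective with $\delta\cdot C'=0$. Each
component of $C'$ is a $(-2)$-curve or has class a multiple of $\delta$, so $E_8\cdot C'\ge0$.
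We have
\[
-1=E_8^2=C^2+C\cdot C'+E_8\cdot C',\qquad C^2\ge-1 .
\]
Thus $C\cdot C'=E_8\cdot C'=0$. Then $C'^2=0$, so $C'$ is a multiple of $\delta$, and
$C\cdot C'=0$ forces $C'=0$. Hence $E_8$ is a $(-1)$-curve on $X_0$.

Contracting $E_8$ gives a family of weak del Pezzo surfaces of degree one. Its anticanonical
model \cite[Section 8.3]{Dolgachev} has the form
\[
y^2=x^3+a_4(h)x+a_6(h),\qquad a_i\in\cO[h],\quad \deg a_i\le i,
\]
with $\cD$ at $h=\infty$. This equation determines $\nu_\cX$. Put $\Delta=4a_4^3+27a_6^2$.
Then $\wt\Delta\ne0$. Since $D$ is singular, $\deg\Delta\le11$. Since the image of $D_0$ is
nodal, the coefficient of $h^4$ in $a_4$ is a unit. In particular the roots of $a_4$ lie in
$\cO$.

A second Sakai model gives $a_4',a_6',\Delta'$ with the same properties. Over $\K$ the two
equations are related by $h=\lambda h'+\mu$, $x=c^2x'$, $y=c^3y'$, so that
\[
a_4'(h')=c^{-4}a_4(\lambda h'+\mu),\qquad \Delta'(h')=c^{-12}\Delta(\lambda h'+\mu).
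\]
By symmetry we may assume $\ord\lambda\le0$. The leading coefficients of $a_4,a_4'$ give
$\ord c=\ord\lambda$, and their roots give $\ord\mu\ge\ord\lambda$. Every coefficient of
$\Delta'$ then has order at least $-12\ord\lambda+11\ord\lambda=-\ord\lambda$. As
$\wt\Delta'\ne0$, we get $\ord\lambda=0$. So the change of variables is invertible over $\cO$,
and the two valuations agree.
\sq

\section{Limit surfaces from arbitrary degenerations}\label{sec:arb}

In this section we fix a degeneration whose limit is of Sakai type on a surface $Y$. We show
that its valuation $\nu$ comes from a Sakai model.

\subsection{Reduction to M\"obius transformations}

\begin{lem}\label{lem:hodge}
Let $\theta\ne0$ be a nef class on a smooth projective surface $Y'$ birational to $Y$. Suppose
that $\deg_\theta\wt x_n$ and $\deg_\theta\wt y_n$ are bounded. Then $\theta$ is proportional to
$\delta_Y$ on a common blow-up, and $K_{Y'}\cdot\theta=0$. If $\theta=-K_{Y'}$, then $Y'=Y$.
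\end{lem}
\prf
The sequence $(\wt x_n,\wt y_n)$ is not bounded, so $(\theta+\delta_Y)^2=0$ on a common blow-up.
The Hodge index theorem gives the proportionality. The pull-back of $\delta_Y$ is orthogonal to
the canonical class, and hence so is $\theta$.

Let $\theta=-K_{Y'}$. If $Y\dashrightarrow Y'$ were not a morphism, a minimal resolution of its
indeterminacy would contain a $(-1)$-curve $e$ that is contracted in $Y$ but not in $Y'$. Then
$\delta_Y\cdot e=0$ and $\theta\cdot e\ge1$, a contradiction. So the map is a morphism. It is an
isomorphism because $K_Y^2=K_{Y'}^2=0$.
\sq

Suppose that $\varphi\in\C(Y)$ has an irreducible rational general level curve. Let $m_p$ be the
multiplicities of its base points, including infinitely near ones. The adjunction formula gives
$\deg_{\delta_Y}\varphi=2+\sum m_p$. Hence, for an irreducible curve $C$ with multiplicity at most
$m(C)$ at each point,
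\begin{equation}\label{eq:base}
\deg_{\delta_Y}\varphi\ge2,\qquad
C\cdot[\varphi]\le\deg(\varphi|_C)+m(C)\,(\deg_{\delta_Y}\varphi-2).
\end{equation}

The group $W$ is generated by the reflections in $H_1-H_2$, $H_1-E_1-E_2$ and $E_i-E_{i+1}$. Each
of them fixes $H_1$ or sends it to $H_2$. Writing $T$ as a word in them, we obtain an integer
$l>0$ and rulings $M_j\in WH_1$ $(j\in\Z)$ with
\[
M_0=H_1,\qquad M_j\cdot M_{j+1}=1,\qquad M_{j+l}=TM_j .
\]

Write $f_{M_j}$ as a quotient of two polynomials in $x_0,y_0$. Their span over $\K$ has a basis with
linearly independent limits. So a M\"obius transform $\varphi_j$ of $f_{M_j}$ has a nonconstant
residue $\wt\varphi_j$. For $|j-nl|\le l$ the degree of $\varphi_j$ in $(f_n,g_n)$ is bounded. Hence
so is its degree in $(x_n,y_n)$, and so is the degree of $\wt\varphi_j$ in $(\wt x_n,\wt y_n)$. In
particular $\deg_{\delta_Y}\wt\varphi_j$ is bounded.

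Let $J$ be the set of $j$ for which $\wt\varphi_j$ and $\wt\varphi_{j+1}$ are algebraically
independent. For $j\in J$ the model $\cX_j=\cX(\varphi_j,\varphi_{j+1})$ has the valuation $\nu$, and
its central fiber is birational to $Y$. We say that such a model {\it sees} a curve $C\subset Y$ if
$Y\dashrightarrow X_0$ maps a neighborhood of a general point of $C$ isomorphically onto an open
subset of $X_0\setminus D_0$.

\begin{lem}\label{lem:see}
The set $J$ is not empty. Given finitely many irreducible curves $C\subset Y$ with
$\delta_Y\cdot C>0$, there is $j\in J$ such that $\cX_j$ sees all of them.
\end{lem}
\prf
We first show that the pairs $(\wt\varphi_j,\wt\varphi_{j+1})$ with $j\in J$ are not bounded. Suppose
that they are, allowing $J=\emptyset$. Let $\Gamma_n$ be a component of a general level curve of
$\wt\varphi_{nl}$. It is a component of a limit of rational curves, so it is rational. It moves in a
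pencil, so it is nef, and $\delta_Y\cdot\Gamma_n\ge2$ by (\ref{eq:base}).

Move the index from $nl$ towards $0$ until it reaches $J\cup(J+1)\cup\{0\}$. Consecutive functions on
the way are algebraically dependent. So $\Gamma_n$ is a component of a level curve of a function from
a bounded set. Hence the $\Gamma_n$ lie in finitely many classes and have bounded multiplicities.

The degrees of $\wt x_n$ and $\wt y_n$ on $\Gamma_n$ are bounded, because $\wt\varphi_{nl}$ has bounded
degree in these coordinates. By (\ref{eq:base}), the degrees of $\wt x_n,\wt y_n$ with respect to
$\delta_Y+\Gamma_n$ are bounded. These are finitely many nef classes with positive square. So
$(\wt x_n,\wt y_n)$ is bounded, which is a contradiction.

Now let $j$ run through a sequence in $J$ along which the degree of
$(\wt\varphi_j,\wt\varphi_{j+1})$ tends to infinity. If $\delta_Y\cdot C>0$, then $C+m\delta_Y$ is nef
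with positive square for large $m$. Thus $C\cdot([\wt\varphi_j]+[\wt\varphi_{j+1}])\to\infty$. By
(\ref{eq:base}),
\[
\deg(\wt\varphi_j|_C)+\deg(\wt\varphi_{j+1}|_C)\to\infty .
\]
Eventually $C$ is therefore mapped birationally onto a curve in $\P^1\times\P^1$ that lies in no curve
of bidegree $(2,2)$. Then $\cX_j$ sees $C$.
\sq

\subsection{Exclusion of additive limits}

Let $\omega$ be the $2$-form on $X$ with polar divisor $D$ and residue $dz/z$. We use the period formula
of \cite{Looijenga,Sakai} on the complex fibers $X_\ep$. It states that a $2$-cycle $\gamma$ in
$X_\ep\setminus D_\ep$ with class $\lambda\in\delta^\perp$ satisfies
\begin{equation}\label{eq:period}
\exp\Bigl(\frac1{2\pi i}\int_\gamma\omega\Bigr)=\chi(\lambda)^{\pm1}.
\end{equation}

\begin{lem}\label{lem:nodal}
For $j\in J$ the model $\cX=\cX_j$ is nodal.
\end{lem}
\prf
In the notation of Section \ref{sec:models} we have $\omega=\pm\sqrt{\disc\Phi}\;dx\wedge dy/\Phi$. So
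$\omega=\ep^e\omega_1$, where $e=\frac12\ord\disc\Phi\ge0$ and $\omega_1$ is a relative $2$-form with
divisor $-\cD$. By Lemma \ref{lem:disc} it is enough to prove $e=0$.

The model $\cX$ sees all but finitely many curves of $Y$. By Lemma \ref{lem:see} there is a second model
$\cX'$ with the valuation $\nu$ such that every curve $C$ with $\delta_Y\cdot C>0$ is seen by one of the
two. Since the valuations agree, the models are isomorphic near a dense Zariski open subset $V$ of
$X_0\setminus D_0$. In particular $\omega_1$ is also regular on $\cX'\setminus\cD'$.

After shrinking $V$, we identify it with the complement of a curve $\Sigma\subset Y$. Let $\Sigma_0$ be the
union of the components of $\Sigma$ that are orthogonal to $\delta_Y$. To every other component we assign one
of the two models that sees it. The sequence
\[
H_2(Y\setminus\Sigma_0)\to H_2(Y)\to H_2(Y,Y\setminus\Sigma_0)\cong H^2(\Sigma_0)
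\]
is exact, so $\delta_Y$ is represented by a smooth $2$-cycle $\gamma$ that avoids $\Sigma_0$. We may assume
that $\gamma$ meets $\Sigma$ transversally at general points.

Cut out of $\gamma$ a small disc around each of these points. For small $\ep>0$, move the remaining part to
$X_\ep$ by a smooth trivialization of $\cX$. Move each disc by a smooth trivialization of the model assigned to
it. The boundary circles lie in $V$, near which the models agree. So the two copies of a circle become
$C^1$-close as $\ep\to0$, and we join them by a thin cylinder. This gives a continuous family of cycles
$\gamma_\ep\subset X_\ep\setminus D_\ep$ for which $\int_{\gamma_\ep}\omega_1$ stays bounded. Let
$\lambda\in\delta^\perp$ be their class.

Let $\Gamma\ne D$ be an irreducible curve on $X$. We define an effective divisor $\Gamma_Y$ on $Y$. On $V$ it is
the specialization of $\Gamma$. Along a component of $\Sigma$ outside $\Sigma_0$, it has the multiplicity of the
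specialization in the assigned model. Along $\Sigma_0$ it has multiplicity zero.

After a small perturbation the boundary circles avoid $\Gamma_Y$. Then the cylinders avoid $\Gamma$ for small
$\ep$. Each remaining piece keeps its intersection number with the closure of $\Gamma$ while it is moved.
Therefore
\[
\lambda\cdot\Gamma=\delta_Y\cdot\Gamma_Y\ge0 .
\]
Thus $\lambda$ is nef and orthogonal to $\delta$, so $\lambda=m\delta$. If $\Gamma$ is a general level curve of
$\varphi_j$, then $\Gamma_Y$ contains a level curve of $\wt\varphi_j$. Hence $m>0$ by (\ref{eq:base}).

Now (\ref{eq:period}) gives $q^{\pm m}=\exp(O(\ep^e))$. If $e>0$, then $\wt q^{\,m}=1$, contrary to (\ref{eq:q}).
\sq

\subsection{The Sakai model of a degeneration}

\begin{lem}\label{lem:theta}
Let $\cX$ be a nodal model that is not a Sakai model. Then a blow-up $Y'$ of $X_0$ carries a nef class $\theta$
with $\theta^2=0$ and $K_{Y'}\cdot\theta<0$ such that
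\[
\deg_\theta\wt\varphi\le\deg_\delta\varphi
\]
for every $\varphi\in\K(X)$ with a nonconstant residue.
\end{lem}
\prf
The pull-back of $\cO_\cX(\cD)$ to $\cC$ has degree zero on the generic fiber. So it has a rational section
$\eta$ with a vertical divisor $\sum m_jD_j$. Multiplying by a power of $\ep$, we arrange $\min m_j=0$. Then
$\eta$ is regular, since $\cC$ is normal.

The values of $\eta$ at $z=0$ and $z=\infty$ differ by the factor $\chi(\delta)=q$, which is a unit. Hence $\eta$
is a section of $\cO_\cX(\cD)|_\cD\otimes\cM$, where the line bundle $\cM$ on $\cD$ is obtained from the trivial
bundle on $\cC$ by gluing with this unit. Note that $\cM$ has degree zero on every $D_j$. Let $Z\subset\cD$ be the
zero scheme of $\eta$. It is a Cartier divisor on $\cD$, supported on the $D_j$ with $m_j>0$. It is not empty,
because otherwise $\delta\cdot D_j=0$ for all $j$.

Blow up $\cX$ along $Z$. This does not change the generic fiber. Locally $Z$ is defined by an equation $\Psi$ of
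$\cD$ and a lift of $\eta$, and the blow-up is $\Psi t_1=\eta t_0$ in $\cX\times\P^1$. The pull-back of $\cD$ minus
the exceptional divisor is the Cartier divisor $\widehat\cD=\{t_0=0\}$. It is isomorphic to $\cD$, and its normal
bundle is $\cO_\cX(\cD)|_\cD(-Z)=\cM^{-1}$. So $\widehat\cD$ has degree zero on each of its own central curves.
Therefore it is nef on the central fiber.

We now compute its restriction to $X_0$. Consider a node $u_1u_2=0$ of $D_0$ at which $\{u_2=0\}$ has $m_j=0$ and
$\{u_1=0\}$ has $m_j>0$. There the ideal of $Z$ restricts to
\[
(u_1u_2,\,u_1^b)=u_1\,(u_2,\,u_1^{b-1})\qquad(b\ge1).
\]
At the other points of $Z$ it restricts to the ideal of $D_0$. Over each such node, blow up $b-1$ successive points
on the strict transform of $\{u_2=0\}$. Call the resulting surface $Y'$. On $Y'$ the ideal becomes invertible, so
$Y'$ maps to the blow-up of $\cX$.

The pull-back $\theta$ of $\widehat\cD$ to $Y'$ is the strict transform of $\sum_{m_j=0}D_j$. It is nef and
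orthogonal to each of its components. It is a nonempty proper part of the cycle, so it is a disjoint union of chains
of smooth rational curves. Each chain has square zero and arithmetic genus zero. Hence it has intersection $-2$ with
$K_{Y'}$. The inequality follows as in (\ref{eq:spec}), applied to the nef divisor $\widehat\cD$.
\sq

\begin{prop}\label{prop:arb}
The valuation of a degeneration with a limit of Sakai type on $Y$ comes from a Sakai model with central fiber $Y$.
\end{prop}
\prf
By Lemmas \ref{lem:see} and \ref{lem:nodal} it comes from a nodal model. The numbers $\deg_\delta x_n$ and
$\deg_\delta y_n$ are bounded, because $\deg_\delta f_n=\deg_\delta g_n=2$. If the model were not a Sakai model, the
class $\theta$ of Lemma \ref{lem:theta} would contradict Lemma \ref{lem:hodge}. So it is a Sakai model. Finally,
(\ref{eq:spec}) with $L=\delta$ and Lemma \ref{lem:hodge} give $X_0=Y$.
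\sq

\begin{rem}\label{rem:integral}
{\rm Each chain in the proof of Lemma \ref{lem:theta} is a fiber of a ruling of $Y'$. So every limit whose valuation
comes from a nodal model that is not a Sakai model has a first integral of bounded degree with rational level curves.
This applies to the last example of Section \ref{sec:ex}.}
\end{rem}

\section{$q$-Painlev\'e equations from limit surfaces}\label{sec:eq}

\subsection{The limit equation and its direction}

Let $\cX$ be a Sakai model and $Y=X_0$. If $L$ is orthogonal to all $D_j$, then $L|_\cD$ is obtained from the trivial
bundle on $\cC$ by gluing with the unit $\chi(L)$. So the root variables of $Y$ are the limits of these $\chi(L)$. Since
$\wt q\neq1$, the cycle $D_0$ is the only anticanonical divisor of $Y$.

We have $W_{X_0}=W_DW_0$ with two commuting factors. Here $W_D$ is generated by the reflections in the $D_j$, and is
trivial if $r=1$. The group $W_0$ is generated by the reflections in the $(-2)$-curves disjoint from $D_0$. On the lattice
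spanned by these curves $\chi$ tends to $1$. By (\ref{eq:q}) this lattice contains no nonzero multiple of $\delta$. So it is
negative definite, and $W_0$ is finite.

For $r\ge2$ the classes $D_j$ and the classes $TD_j$ are two bases of one affine root system, both with sum $\delta$. Hence
some $S\in W_DT$ permutes the $D_j$. For $r=1$ we put $S=T$. By (\ref{eq:T}) and Proposition \ref{prop:face},
\[
S(L)=L+(\tau|L)\delta\qquad\text{if }L\cdot D_j=0\text{ for all }j .
\]
Put $A=H_1+H_2$, and choose $B\in W_DA$ with $B\cdot D_j\ge0$ for all $j$. Since $S$ normalizes $W_D$, we have
\begin{equation}\label{eq:Bn}
B_n:=(T^nA)^+=(S^nB)^+=w_nS^nB,\qquad w_n\in W_0 .
\end{equation}
These classes are nef, with $B_n^2=2$ and $\delta\cdot B_n=4$.

By the {\it $q$-Painlev\'e equation on $Y$ in the direction $\tau$} we mean any sequence of coordinate systems of $\C(Y)$ whose
$n$-th member has bounded degree with respect to $(S^nB)^+$. This is Sakai's equation \cite{Sakai} for the isometry $S$, with the
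choice of coordinates left free.\footnote{For generic root variables $W_0$ is trivial. In general the factor $w_n$ appears because a
reflection in a $(-2)$-curve does not change the coordinates.} For nef classes the Hodge index theorem gives
\begin{equation}\label{eq:siu}
(L_1\cdot L_2)\,L_3^2\le2\,(L_1\cdot L_3)(L_2\cdot L_3).
\end{equation}
Taking $L_3=B_n$, we see that any two such sequences are equivalent.

\begin{prop}\label{prop:limit}
The limit of any degeneration with the valuation $\nu_\cX$ is the $q$-Painlev\'e equation on $Y$ in the direction $\tau$. It is of
Sakai type if and only if $\tau\ne0$.
\end{prop}
\prf
Put $P_n=[\wt x_n]+[\wt y_n]$, so that $P_n^2\ge2$. By Section \ref{sec:flop} there is a model with the same central fiber in which
$T^nA$ specializes to $B_n$. The degrees of $x_n,y_n$ with respect to $T^nA$ are bounded. So $B_n\cdot P_n$ is bounded by
(\ref{eq:spec}), which is the first assertion. In the same way $\delta\cdot P_n$ is bounded.

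Consider $S^nB-B$ in $Q\otimes\R$. By (\ref{eq:T}) its projection to $\sigma^\perp$ is $4n\tau$. Its intersections with the $D_j$ are
bounded, because $S$ permutes them. As $W_0$ is finite, (\ref{eq:Bn}) gives
\begin{equation}\label{eq:drift}
B_n-B_0=4n\,w_n\tau+O(1)\qquad\text{in }Q\otimes\R .
\end{equation}
Since $(B_n-B_0)^2=4-2B_0\cdot B_n$, the numbers $B_0\cdot B_n$ are bounded exactly when $\tau=0$. Apply (\ref{eq:siu}) once with
$L_3=B_n$ and once with $L_3=P_n$. It shows that $B_0\cdot P_n$ is bounded if and only if $B_0\cdot B_n$ is bounded.
\sq

\begin{prop}\label{prop:inv}
Consider two limits of Sakai type, with surfaces $Y,Y'$ and directions $\tau,\tau'$. They may come from different parameters and
different $\alpha$. If they are equivalent, then there is an isomorphism $Y\cong Y'$ under which $\tau'\in W_0\tau$.
\end{prop}
\prf
Both limits come from Sakai models by Proposition \ref{prop:arb}, and $Y=Y'$ by Lemma \ref{lem:hodge}. Both $B_n\cdot P_n$ and
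$B_n'\cdot P_n$ are bounded. So $B_n\cdot B_n'$ is bounded by (\ref{eq:siu}), and $B_n-B_n'$ is bounded in $Q\otimes\R$. Now use
(\ref{eq:drift}) and the finiteness of $W_0$.
\sq

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that a degeneration has a limit of Sakai type. By Proposition \ref{prop:arb} its valuation comes from a Sakai model. Then
$\sigma$ is a simplex with $k=r-1$ vertices by Proposition \ref{prop:face}, and $\tau\ne0$ by Proposition \ref{prop:limit}.

Any two such degenerations have the same valuation, by Proposition \ref{prop:unique}. Their coordinates are related by maps of bounded
degree, so their limits are equivalent. Proposition \ref{prop:limit} identifies the limit. This proves (2) and the necessity in (1).

Conversely, let $\sigma$ be a simplex and $\tau\ne0$. Choose $w$ as in (\ref{eq:ref}), and put $\gamma=wH_1-wH_2$. Replacing $w$ by
$T_\lambda w$ multiplies $\chi(\gamma)$ by $q^{(\lambda|\gamma)}$. So we may assume that $\chi(\gamma)$ does not tend to $1$. By
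(\ref{eq:q}), $\chi(T^n\gamma)=q^{n(\alpha|\gamma)}\chi(\gamma)$ then tends to $1$ for at most one $n$.

For all other $n$, Proposition \ref{prop:exist} applied to $T^nw$ gives coordinates $(x_n,y_n)$ as in (3) such that $\cX(x_n,y_n)$ is a
Sakai model. For the exceptional $n$ we put $(x_n,y_n)=(x_{n+1},y_{n+1})$. These coordinates have bounded degree in $(f_n,g_n)$, because
$T$ is an isometry. By Proposition \ref{prop:unique} they all define the same valuation. So they form a degeneration, and its limit is of
Sakai type by Proposition \ref{prop:limit}.
\sq

\section{Conclusion}

Under the assumption (\ref{eq:q}) we have shown the following.
\begin{itemize}
\item The existence and the surface type of a Painlev\'e limit of a $q$-$E_8^{(1)}$ equation are determined by a face of the $E_8$ root
polytope and the evolution direction. The direction of the limit is the projection of the original one orthogonally to that face.
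\item The Painlev\'e limit is unique up to equivalence. General birational changes of variables give nothing beyond Weyl group
transformations and rescalings.
\item The standard equation has $25$ limits of lower type. The equations of \cite{NY} represent both classes of type $q$-$E_7^{(1)}$, and
these two classes are distinct.
\end{itemize}
We have not treated the case in which $q$ tends to a root of unity, where additive equations appear, or degenerations of the elliptic
equation. Limits that are not of Sakai type have been described only in Remark \ref{rem:integral}.

\appendix
\section{The $25$ evolution directions}\label{sec:list}

We prove Corollary \ref{cor:list}. Every $\xi\in Q\otimes\Q$ is realized by multiplying generic constant parameters by powers of $\ep$. The
group $W(E_8)$ is transitive on the roots. So by Theorem \ref{thm:main} we may fix one simplex $\sigma$ in each orbit, and list the nonzero
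projections of all roots to $\sigma^\perp$. For $k=8$ there are none, so we assume $1\le k\le7$.

The vertices of $\sigma$ generate a root lattice $A_k$. Its orthogonal complement $N$ is the lattice in the table \cite{OS}. Since $Q$ is
unimodular, its projection to $\sigma^\perp$ is the dual lattice $N^*$.

We claim that a nonzero $\tau\in N^*$ is the projection of a root if and only if $(\tau|\tau)<2$ or $\tau$ is a root of $N$. The condition is
clearly necessary, and a root of $N$ is its own projection. Suppose that $(\tau|\tau)<2$, and lift $\tau$ to $Q$. The other component of the lift
lies in $A_k^*$. After adding an element of $A_k$, its norm is $i(k+1-i)/(k+1)\le2$ for some $0\le i\le k$. The norm of the lift is then even,
positive and less than $4$. So the lift is a root.

For $k\le4$ the nonzero vectors of norm less than $2$ are the Weyl images of the minuscule weights. Up to the Weyl group and sign there is one
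vector for each of the following norms:
\[
E_7:\ \tfrac32,\qquad E_6:\ \tfrac43,\qquad D_5:\ 1,\ \tfrac54,\qquad A_4:\ \tfrac45,\ \tfrac65 .
\]
In each case the roots give one more class.

For $k=5$ the minimal vectors of $A_2^*$ and $A_1^*$ and their sums give the norms $\frac23$, $\frac12$ and $\frac76$. The roots of $A_2$ and
the roots of $A_1$ give two more classes.

For $k=6$ a vector $(a,b)$ in the dual basis has norm $\frac27(2a^2+ab+b^2)$, and the only reflection is $(a,b)\mapsto(-a,a+b)$. The classes are
represented by
\[
(0,1),\quad(1,0),\quad(1,1),\quad(0,2),\quad(2,-1),
\]
with norms $\frac27,\frac47,\frac87,\frac87,2$.

For $k=7$ we have $N^*=\langle\frac12\rangle$ or $N^*=\langle\frac18\rangle$. The first gives the norms $\frac12,2$. The second has no roots and
gives $\frac18,\frac12,\frac98$.

The total is $2+2+3+3+5+5+2+3=25$.

By Proposition \ref{prop:inv}, equivalent limits have isometric pairs $(N,\tau)$. The same $N$ and the same norm occur only twice in the table. For
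$k=5$, no isometry sends a root of $A_2$ to a root of $A_1$. For $k=6$, the vector $(1,1)$ is primitive in $N^*$ and $(0,2)$ is not. So different
entries are inequivalent.
\sq

\end{document}
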